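# A short proof that activities below the Shearer threshold implement a dense set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galanis, Goldberg and Štefankovič proved that, at any activity below the Shearer threshold, the occupation ratios of bipartite graphs of maximum degree at most $\Delta$ are dense in $\mathbb R$. We give a short, self-contained proof. Two fixed gadgets, chained along a path, approximate a contraction $x\mapsto qx$ and a translation $x\mapsto x+1-q$ of the ratio, and density follows. The proof also shows that trees suffice for every such activity except $-1$, where they do not.

## 1. Introduction

The independent set polynomial of a graph $G$ is $Z_G(\lambda)=\sum_I\lambda^{|I|}$, summed over the independent sets $I$ of $G$. For a rooted graph and a fixed $\lambda$, let $Z^{\rm in}(G)$ be the contribution of the sets that contain the root, and $Z^{\rm out}(G)$ the contribution of the others. Put
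$$\lambda^*=\lambda^*(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{\Delta^\Delta}.$$

**Theorem.** *Let $\Delta\ge3$ be an integer and let $\lambda<-\lambda^*(\Delta)$. For every $\lambda'\in\mathbb R$ and $\varepsilon>0$ there is a rooted bipartite graph $G$ of maximum degree at most $\Delta$, whose root has degree one, such that*
$$Z^{\rm out}(G)\neq0\qquad\text{and}\qquad\left|\frac{Z^{\rm in}(G)}{Z^{\rm out}(G)}-\lambda'\right|\le\varepsilon .$$
*If $\lambda\ne-1$, then $G$ can be taken to be a tree.*

Without its last sentence, this is the main theorem of Galanis, Goldberg and Štefankovič [1, Theorem 1].

### Previous work

The only earlier proof I know is the one in [1], which has fourteen lemmas. It first obtains an effective activity $-1/(4\cos^2\theta)<-1/4$, using regular trees if necessary. It then splits into two different arguments.

- If $\theta/\pi$ is irrational, a trigonometric formula for paths and Diophantine approximation give density.
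- If $\theta/\pi$ is rational, paths give only finitely many ratios. A minimal tree with vanishing partition function is used to implement the activity $-1$. A nine-vertex gadget with non-uniform activities then implements $+1$. Finally, an arithmetic descent shows that the maps $x\mapsto1/(1\pm x)$ generate all of $\mathbb Q$ from $0$.

Bezáková, Galanis, Goldberg and Štefankovič [2] import the theorem from [1] as a lemma in their #P-hardness proof. De Boer, Buys, Guerini, Peters and Regts [3] characterise the closure of the set of complex activities whose ratios are dense in the Riemann sphere. That characterisation does not give density at a prescribed real activity. Fei, Goldberg and Lu [4, §3.1] prove a real density theorem for other two-spin systems. They multiply ratios by identifying roots, with no bound on the degree.

### What is new

The proof below does not distinguish rational from irrational angles, and both arguments above disappear. They are replaced by Lemma 1, which rests on two identities for the maps $f_c(x)=c/(1+x)$. With $q=b/a$,
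$$f_b\circ f_a^{-1}(x)=qx,\qquad f_b\circ f_a^{-2}\circ f_b(x)=x+1-q .$$
When $a<-1/4$, the map $f_a$ is conjugate to a rotation. We use this only to approximate $f_a^{-1}$ by powers of $f_a$, which is possible for every angle.

The statement about trees is a by-product. The construction in [1] uses cycles for a set of activities dense in $(-\infty,-1/4)$. Ours uses them only at $\lambda=-1$, where they are unavoidable (Section 6).

### Borrowed ideas

The recursion in Section 2 and the conjugacy to a rotation are standard; see [3, §§2–3]. Using regular trees to get below $-1/4$ is an idea of [1], and we reprove that step in full. Using the inverse of a gadget is in the spirit of the anti-gadgets of Cai, Kowalczyk and Williams [5]. Dividing one transfer matrix by another to get a triangular matrix is a familiar device for random Schrödinger operators; see [6]. For the general theory of semigroups of real Möbius maps, see [7]. The proof relies on no result from these sources.

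## 2. Joining rooted graphs

Fix $\Delta\ge3$ and $\lambda<-\lambda^*$. Let $\mathbb P=\mathbb R\cup\{\infty\}$ be the real projective line, which is topologically a circle. For real $c\neq0$, the map
$$f_c(x)=\frac{c}{1+x},\qquad f_c(-1)=\infty,\quad f_c(\infty)=0,$$
is a homeomorphism of $\mathbb P$, with inverse $f_c^{-1}(x)=c/x-1$.

A rooted graph $G$ *has ratio* $x\in\mathbb P$ if $Z^{\rm in}(G)$ and $Z^{\rm out}(G)$ are not both zero and $Z^{\rm in}(G)/Z^{\rm out}(G)=x$. In particular, a graph with a finite ratio has $Z^{\rm out}(G)\ne0$. The one-vertex graph, written $\bullet$, has ratio $\lambda$.

Given rooted graphs $H$ and $G$, form $H\triangleleft G$ by taking disjoint copies, joining the two roots by an edge, and keeping the root of $H$ as the root. This operation preserves being bipartite and being a tree. From the definitions,
$$
\begin{aligned}
Z^{\rm in}(H\triangleleft G)&=Z^{\rm in}(H)\,Z^{\rm out}(G),\\
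Z^{\rm out}(H\triangleleft G)&=Z^{\rm out}(H)\,\bigl(Z^{\rm in}(G)+Z^{\rm out}(G)\bigr).
\end{aligned}
$$
If $H$ has a finite nonzero ratio, these formulas act on the pair $(Z^{\rm in}(G),Z^{\rm out}(G))$ as an invertible linear map, so a nonzero pair stays nonzero. Hence:
$$\text{if $H$ has ratio $c\in\mathbb R\setminus\{0\}$ and $G$ has ratio $x\in\mathbb P$, then $H\triangleleft G$ has ratio $f_c(x)$.}\tag{1}$$

Suppose $G$ has ratio $x\notin\{-1,\infty\}$. Applying (1) repeatedly, starting from $H=\bullet$, shows that a new root joined to the roots of $k$ copies of $G$ gives the ratio
$$\frac{\lambda}{(1+x)^k}.\tag{2}$$

## 3. Two maps give density

Say that a map $h$ *preserves* a set $K$ if $h(K)\subseteq K$.

**Lemma 1.** *Let $a<b<0$ with $a<-1/4$. If a nonempty closed set $K\subseteq\mathbb P$ is preserved by $f_a$ and $f_b$, then $K=\mathbb P$.*

*Proof.* **Step 1: $f_a^{-1}$ preserves $K$.** The fixed points of $f_a$ solve $x^2+x-a=0$. Since $1+4a<0$, they are non-real conjugates $w,\bar w$. The map $\varphi(x)=(x-w)/(x-\bar w)$ is a homeomorphism from $\mathbb P$ to the unit circle. We have
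$$f_a(x)-w=f_a(x)-f_a(w)=\frac{-a\,(x-w)}{(1+x)(1+w)},$$
and likewise for $\bar w$. Dividing the two identities gives
$$\varphi(f_a(x))=\zeta\,\varphi(x),\qquad\text{where }\ \zeta=\frac{1+\bar w}{1+w},\quad|\zeta|=1 .$$
By the pigeonhole principle there are integers $n_j\ge1$ with $\zeta^{n_j}\to1$. Therefore $f_a^{\,n_j-1}(x)\to f_a^{-1}(x)$ for every $x\in\mathbb P$. As $K$ is closed and preserved by $f_a$, it is preserved by $f_a^{-1}$.

**Step 2: a contraction and a translation preserve $K$.** Put $q=b/a\in(0,1)$. By Step 1, $K$ is preserved by the two maps
$$f_b\circ f_a^{-1}(x)=qx\qquad\text{and}\qquad f_a^{-1}\circ f_b(x)=\frac{1+x}{q}-1 .$$
Applying the second and then the first shows that $K$ is also preserved by $x\mapsto x+(1-q)$.

**Step 3: $K=\mathbb P$.** The set $K$ contains a finite point $x$, because it is nonempty and $f_a(\infty)=0$. So it contains $\lim_m q^mx=0$. Translating $0$ a total of $n$ times and then contracting $m$ times gives
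$$n(1-q)q^m\in K\qquad\text{for all integers }m,n\ge0 .$$
These points are dense in $[0,\infty)$, so $K\supseteq[0,\infty)$. Hence $K$ contains $f_a^{-1}\bigl((0,\infty)\bigr)=(-\infty,-1)$. Translating this half-line repeatedly by $1-q>0$ gives $K\supseteq\mathbb R$. Since $K$ is closed, $K=\mathbb P$. ∎

## 4. Two gadgets

**Lemma 2.** *There are rooted bipartite graphs $A$ and $B$, of maximum degree at most $\Delta$ and root degree at most $\Delta-2$, whose ratios $a$ and $b$ satisfy $a<b<0$ and $a<-1/4$. If $\lambda\neq-1$, both are trees.*

*Proof.* **Case 1: $-1<\lambda<-\lambda^*$.** Take $B=\bullet$, so that $b=\lambda$. Let $d=\Delta-1\geq2$, and let $T_n$ be the complete $d$-ary tree of height $n$. Define
$$y_0=1+\lambda\in(0,1),\qquad y_{n+1}=1+\frac{\lambda}{y_n^d}\quad\text{as long as }y_n>0 .$$
By (2), $T_n$ has ratio $y_n-1$. The maximum of $y^d(1-y)$ on $[0,1]$ is $\lambda^*$, attained at $y=d/(d+1)$. So whenever $y_n\in(0,1)$,
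$$y_n-y_{n+1}=\frac{|\lambda|-y_n^d(1-y_n)}{y_n^d}\ \ge\ |\lambda|-\lambda^*>0 .$$
The sequence drops by at least a fixed amount at each step, so there is an $n$ with $y_{n+1}\le0<y_n<1$. The inequality $y_{n+1}\le 0$ says that $y_n\le|\lambda|^{1/d}$.

Let $A$ consist of a new root joined to the roots of $d-1=\Delta-2$ copies of $T_n$. It has maximum degree at most $\Delta$, and by (2) its ratio is $a=\lambda/y_n^{d-1}<\lambda=b$. Since $d/(d+1)\ge1/2$ and $d+1\le2^d$,
$$|\lambda|>\lambda^*=\Bigl(\frac d{d+1}\Bigr)^d\frac1{d+1}\ge4^{-d}.$$
Therefore $|a|=|\lambda|/y_n^{d-1}\ge|\lambda|^{1/d}>1/4$.

**Case 2: $\lambda\le-1$.** Take $A=\bullet$, so that $a=\lambda<-1/4$. Choose a rooted graph $C$ with a finite ratio $x>0$, as follows.

- If $\lambda<-1$, let $C$ be a single edge. Its ratio is $\lambda/(1+\lambda)>0$.
- If $\lambda=-1$, let $C$ be the $6$-cycle. Then $Z^{\rm in}(C)=\lambda(1+3\lambda+\lambda^2)=1$ and $Z^{\rm out}(C)=1+5\lambda+6\lambda^2+\lambda^3=1$.

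The graph $B=\bullet\triangleleft C$ is bipartite, has maximum degree at most $3$, and has root degree $1\le\Delta-2$. Its ratio is $b=\lambda/(1+x)\in(\lambda,0)$. ∎

## 5. Proof of the Theorem

Let $\mathcal G$ be the class of rooted bipartite graphs that have a ratio, have maximum degree at most $\Delta$, and have root degree at most $\Delta-1$. If $\lambda\neq-1$, restrict $\mathcal G$ to trees. Let $S\subseteq\mathbb P$ be the set of ratios of graphs in $\mathcal G$. It is nonempty, since $\bullet\in\mathcal G$.

Take $A,B,a,b$ from Lemma 2. Joining raises the degrees of the two roots by one and changes no other degree. So by (1), if $G\in\mathcal G$ has ratio $x$, then $A\triangleleft G$ and $B\triangleleft G$ lie in $\mathcal G$ and have ratios $f_a(x)$ and $f_b(x)$. Thus $f_a$ and $f_b$ preserve $S$, and by continuity they preserve its closure. By Lemma 1, $S$ is dense in $\mathbb P$.

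Since $f_\lambda$ is a homeomorphism, $f_\lambda(S)$ is also dense. Choose $G'\in\mathcal G$ whose ratio $x$ satisfies $f_\lambda(x)\in(\lambda'-\varepsilon,\lambda'+\varepsilon)$, and put $G=\bullet\triangleleft G'$. This graph is bipartite, and is a tree if $\lambda\ne-1$. It has maximum degree at most $\Delta$, and its root has degree one. Its ratio $f_\lambda(x)$ is within $\varepsilon$ of $\lambda'$. That ratio is finite, so $Z^{\rm out}(G)\ne0$. ∎

## 6. Trees do not suffice at $\lambda=-1$

This section is not needed for the Theorem. It shows that the exception in its last sentence is necessary.

Every forest $F$ has $Z_F(-1)\in\{-1,0,1\}$. This is known [8, Corollary 2.6], and the induction is short. The empty forest gives $1$, and a forest with an isolated vertex gives $0$. Otherwise, let $u$ be the neighbour of a leaf and let $N[u]$ be its closed neighbourhood. Then $F-u$ has an isolated vertex, so
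$$Z_F(-1)=Z_{F-u}(-1)-Z_{F-N[u]}(-1)=-Z_{F-N[u]}(-1),$$
and the claim follows by induction.

For a tree $T$ with root $v$, at $\lambda=-1$ we have $Z^{\rm in}(T)=-Z_{T-N[v]}(-1)$ and $Z^{\rm out}(T)=Z_{T-v}(-1)$. So whenever $Z^{\rm out}(T)\neq0$, the ratio of $T$ is $-1$, $0$ or $1$.

## References

1. A. Galanis, L. A. Goldberg and D. Štefankovič, *Implementations and the independent set polynomial below the Shearer threshold*, Theoretical Computer Science; arXiv:1612.05832. Preliminary version in ICALP 2017.
2. I. Bezáková, A. Galanis, L. A. Goldberg and D. Štefankovič, *Inapproximability of the independent set polynomial in the complex plane*, SIAM Journal on Computing (2020); arXiv:1711.00282.
3. D. de Boer, P. Buys, L. Guerini, H. Peters and G. Regts, *Zeros, chaotic ratios and the computational complexity of approximating the independence polynomial*, arXiv:2104.11615.
4. Y. Fei, L. A. Goldberg and P. Lu, *Two-state spin systems with negative interactions*, arXiv:2309.04735. Preliminary version in ITCS 2024.
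5. J.-Y. Cai, M. Kowalczyk and T. Williams, *Gadgets and anti-gadgets leading to a complexity dichotomy*, arXiv:1108.3383.
6. P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators*, Birkhäuser, 1985.
7. M. Jacques and I. Short, *Semigroups of isometries of the hyperbolic plane*, arXiv:1609.00576.
8. V. E. Levit and E. Mandrescu, *The independence polynomial of a graph at $-1$*, arXiv:0904.4819.
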